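\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\title{Sharp thresholds for interim stability under one-side signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Residency markets use signals to decide who interviews whom. We study the random market of Allman, Ashlagi, Saberi and Yu, in which each applicant signals its top $d$ firms, interviews add shocks to utilities, and a stable matching is chosen among the interviewed pairs. We determine how far this matching is from \emph{interim stability}, which also forbids blocking by pairs that never met.

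For $n$ agents, sides of comparable size and arbitrary score distributions, we give an explicit index $\psi$ such that about $n\psi^{1+o(1)}$ agents must be removed to make the matching interim stable. Almost interim stability therefore holds if and only if $\psi\to0$. For perfect interim stability we obtain thresholds with exact constants. In a balanced market where shocks are nonnegative with probability $p$, for example, $(1+o(1))\log^2n/p$ signals suffice for the applicant-optimal matching, and the constant is optimal. Long-side signaling, for which earlier dense-regime results were negative, succeeds above an explicit threshold when pre-interview scores are bounded and shocks can be positive. The main technical step shows that the lattice of stable matchings is nearly a chain, which controls the worst-off agent in all stable matchings at once.
\end{abstract}

\section{Introduction}

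In the market for medical residencies, participants learn their preferences through interviews and then submit rankings to a clearinghouse. Interviews are expensive, so many specialties give applicants a small budget of signals and use them to direct invitations. The budget has to be chosen. If it is too small, some applicants and programs end up wishing that they had met.

Allman, Ashlagi, Saberi and Yu~\cite{AASY} study this choice in a random market. Their main theorem concerns signaling by one side. When the signaling side is at most slightly larger than the other, a slowly growing number of signals makes every stable matching almost interim stable. When it is the short side, order $\log^2n/p$ signals give perfect interim stability. They also give conditions under which long-side signaling fails.

These sufficient and necessary conditions do not meet. In a balanced market, the upper bound on the number of signals is $8\log^2n/p$ and the lower bound is $\log^2n$. No lower bound is given for strongly imbalanced short-side signaling, and the long-side results leave open when signaling succeeds. This paper closes these gaps with one formula for the number of agents that must be removed.

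\subsection{Model overview}

There are $M$ applicants and $N$ firms in a single tier, and $n=M+N$. Each agent has a random pre-interview score $B$ for every potential partner. Every applicant signals, and interviews with, its $d$ highest-scoring firms. An interview adds an independent shock $A$ to the score of each party, and $p=\Prob\{A\ge0\}$. The case $M<N$ is short-side signaling, and $M>N$ is long-side signaling. We measure imbalance by
\[
L=\log\frac{\max\{M,N\}}{\max\{|M-N|,1\}} .
\]
Thus $L=\log N$ in a balanced market, and $L=\Theta(1)$ in a strongly imbalanced one.

\subsection{Contributions}

For fixed score distributions, let $b^*\le\infty$ be the top of the support of $B$, and put
\begin{equation}\label{eq:qr}
q=\lim_{b\uparrow b^*}\Prob\{A+B>b\mid B>b\},\qquad r=\Prob\{A+B>b^*\}.
\end{equation}
We assume that the limit exists whenever $q$ is used. One has $r\le p\le q$. If $B$ is bounded or Gaussian then $q=p$, and if $B$ is Pareto then $q=1$. Also, $r>0$ exactly when $b^*<\infty$ and $\Prob\{A>0\}>0$.

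\begin{theorem*}[Informal]
Suppose that $M\asymp N$, $d\to\infty$ and $d\le N/2$. With high probability, the number of agents that must be removed from a stable matching is about $n\psi^{1+o(1)}$, for an explicit index $\psi$. In particular:
\begin{itemize}
\item \emph{(Sparse regime)} A stable matching is almost interim stable if and only if $\psi\to0$. This is guaranteed for all score distributions with a given $p$ exactly when
\begin{itemize}
\item $p\max\{\sqrt d,d/L\}\to\infty$, if $M<N$;
\item $p\min\{\sqrt d,L\}\to\infty$, if $M\ge N$.
\end{itemize}
\item \emph{(Dense regime)} For fixed distributions, perfect interim stability has a sharp threshold in $d$.
\begin{itemize}
\item If $M=\delta N$ with $\delta<1$, the threshold is $\log n/\bigl(-\log(1-q\delta/L)\bigr)$.
\item If $M=N$, the threshold for some stable matching to be perfect interim stable is $\log^2n/q$. When $r>0$ and $p<1$, the threshold for all of them is $\log^2n/(pr)$.
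\item If $M>N$ and $r>0$, the threshold is $L\log n/r$.
\end{itemize}
\end{itemize}
\end{theorem*}

The index is defined for all score distributions, including ones that vary with $n$. It also detects transitions at polynomial budgets (Example~\ref{ex:gauss}).

\subsection{Literature review}

\paragraph{Signaling and interviews.}
The model and both stability notions are from~\cite{AASY}, which also treats both-side signaling, tiers and incentives. We compare our statements with theirs in Section~\ref{sec:main}. Ashlagi, Chen, Roghani and Saberi~\cite{ACRS} design centralized schedules with polylogarithmically many interviews per agent. Babaioff, Gil and Romm~\cite{BGR} show that adaptive scheduling needs only about two interviews per agent in expectation when agents are ex ante indifferent. Other models of signaling appear in~\cite{CKN,DHHP}.

\paragraph{Random two-sided matching markets.}
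Our first-moment computation descends from Knuth's integral formula~\cite{Knuth}. Pittel used that formula to prove the law of the hyperbola, which says that the product of the two sides' total ranks is nearly the same in all stable matchings~\cite{Pittel92}. He later treated unequal sides and incomplete lists~\cite{Pittel19,Pittel24}. Ashlagi, Braverman and Zhao~\cite{ABZ} showed that the empirical distribution of ranks is close to exponential in every stable matching. We need such a law far into the tail, down to the last agent.

Ashlagi, Kanoria and Leshno~\cite{AKL} found the average ranks in imbalanced complete markets. Kanoria, Min and Qian~\cite{KMQ} found the average rank $\sqrt d$ for short lists and small imbalance. Potukuchi and Singh~\cite{PS} proved that, when $M/N\to1$, the list length needed to match the whole short side is asymptotic to $L\log n$. Theorem~\ref{thm:level} overlaps with these results. We prove it directly because we need all regimes and all stable matchings together.

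\subsection{Notation and paper organization}

Logarithms are natural, and $x_n\sim y_n$ means $x_n/y_n\to1$. ``With high probability'' means with probability $1-o(1)$. The letters $c,C$ denote positive constants that may change between occurrences. They depend only on the bounds on $M/N$ and on fixed parameters such as $\eps$. We write $\Delta=\log^2n$ and
\[
h(\lambda)=\frac{1-e^{-\lambda}}{\lambda}.
\]
Section~\ref{sec:model} gives the definitions, Section~\ref{sec:main} the results, and Section~\ref{sec:sketch} an outline of the method. The appendices contain the proofs.

\section{Model setup and key concepts}\label{sec:model}

Applicant $a$ values firm $j$ at $B_{a,j}$ if they have not interviewed, and at $B_{a,j}+A_{a,j}$ if they have. Firm $j$ values $a$ in the same way, using $B_{j,a}$ and $A_{j,a}$. Being unmatched has utility $-\infty$. The interview graph $H$ joins each applicant to the $d$ firms with the largest scores $B_{a,j}$. The following assumptions hold throughout.

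\begin{assumption}[Scores]
All scores are independent. Pre-interview scores have a common continuous distribution, and shocks have a common distribution with $p>0$. Both distributions may depend on $n$ unless we call them fixed.
\end{assumption}

\begin{assumption}[Sizes]\label{as:size}
The ratio $M/N$ is bounded away from $0$ and $\infty$. Moreover, $d<N$ and $d\to\infty$.
\end{assumption}

A \emph{stable matching} is a matching contained in $H$ that is not blocked by any edge of $H$. An \emph{interim blocking pair} is any applicant and firm, adjacent or not, who strictly prefer each other to their assignments.

\begin{definition}[Instability]
For a stable matching $\Phi$, let $D(\Phi)$ be the size of a smallest set of agents that meets every interim blocking pair. The matching is \emph{perfect interim stable} if $D(\Phi)=0$, and \emph{almost interim stable} if $D(\Phi)=o(n)$.
\end{definition}

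This agrees with~\cite{AASY}. Removing such a set together with its partners leaves a perfect interim stable matching, and no removal of fewer than $D(\Phi)$ agents can do so.

\begin{definition}[Level]
Let $R_a$ be the rank of the partner of $a$ among the $d$ firms that $a$ interviewed, with $R_a=d+1$ if $a$ is unmatched. The \emph{level} of $\Phi$ is $\lambda(\Phi)=N^{-1}\sum_a\min\{R_a,d\}$.
\end{definition}

The level is the average number of proposals per firm needed to reach $\Phi$. A firm that receives a Poisson number of proposals with mean $\lambda$ keeps a given one with probability $h(\lambda)$. This motivates the next definition.

\begin{definition}[Exposure and instability index]\label{def:psi}
Fix $\lambda>0$, and let $B$ be a fresh pre-interview score.
\begin{itemize}
\item A \emph{benchmark applicant} draws $N$ pre-interview scores and adds shocks to the top $d$. Let $b$ be its $d$th highest pre-interview score. Each of the $d$ firms is available independently with probability $h(\lambda)$. Let $U$ be the best available utility, or $-\infty$ if there is none. The applicant's \emph{exposure} is $X=\Prob\{B>U\mid B<b\}$, computed with $U$ and $b$ held fixed.
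\item A \emph{benchmark firm} has utility $V$, the maximum of a Poisson$(\lambda)$ number of independent copies of $A+B$, or $-\infty$ if there are none. Its \emph{exposure} is $Y=\Prob\{B>V\}$, computed with $V$ held fixed.
\end{itemize}
Put $P_\lambda(x)=\Prob\{X\ge x\}$ and $Q_\lambda(y)=\Prob\{Y\ge y\}$. The \emph{instability index} is
\[
\psi(\lambda)=\sup_{x,y\in(0,1]}\ \min\bigl\{P_\lambda(x),\ Q_\lambda(y),\ nxy\,P_\lambda(x)Q_\lambda(y)\bigr\}.
\]
\end{definition}

An agent's exposure is the chance that it prefers a given stranger to its partner. After multiplication by $n$, the three terms in the minimum count exposed applicants, exposed firms, and blocking pairs between them. Note that $0<\psi(\lambda)\le1$.

\section{Main results and discussions}\label{sec:main}

\subsection{The number of agents that must be removed}

\begin{theorem}[Instability under one-side signaling]\label{thm:main}
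For every $\eps\in(0,1)$ there are $c,C>0$ such that, with high probability, every stable matching $\Phi$ on $H$ satisfies
\[
D(\Phi)\le Cn\,\psi(\lambda(\Phi))^{1-\eps}.
\]
If $d\le N/2$, then with high probability every stable matching also satisfies
\[
D(\Phi)\ge\bigl\lfloor cn\,\psi(\lambda(\Phi))^{1+\eps}\bigr\rfloor .
\]
\end{theorem}

The level does not depend on the score distributions. Define
\[
\lambda_-=\min\{L,\sqrt d\},\qquad \lambda_+=\max\{d/L,\sqrt d\}=d/\lambda_- .
\]

\begin{theorem}[Levels of stable matchings]\label{thm:level}
The following hold with high probability, uniformly over stable matchings.
\begin{itemize}
\item If $M<N$, then $\lambda(\Phi)\sim\lambda_-$.
\item If $M>N$, then $\lambda(\Phi)\sim\lambda_+$.
\item If $M=N$, then $(1-o(1))\lambda_-\le\lambda(\Phi)\le(1+o(1))\lambda_+$. The applicant-optimal matching has level $\sim\lambda_-$, and the firm-optimal matching has level $\sim\lambda_+$. For any deterministic $\lambda_0\in[\lambda_-,\lambda_+]$, some stable matching has level $\sim\lambda_0$.
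\end{itemize}
\end{theorem}

\begin{corollary}[Criteria for interim stability]\label{cor:criteria}
Let $\lambda_0=\Omega(1)$ be deterministic, put $\psi=\psi(\lambda_0)$, and fix $\eps>0$. With high probability, the stable matchings of level $\sim\lambda_0$ satisfy the following. The negative statements assume $d\le N/2$.
\begin{itemize}
\item If $\psi\to0$, all are almost interim stable. If $\psi=\Omega(1)$, none is.
\item If $\psi\le n^{-1-\eps}$, all are perfect interim stable. If $\psi\ge n^{-1+\eps}$, none is.
\end{itemize}
\end{corollary}

In an imbalanced market, the corollary covers every stable matching, with $\lambda_0=\lambda_-$ or $\lambda_0=\lambda_+$.

\subsection{Markets with sparse signals}

Put $\kappa=\max\{\sqrt d,d/L\}$ if $M<N$, and $\kappa=\min\{\sqrt d,L\}$ if $M\ge N$.

\begin{theorem}[Almost interim stability]\label{thm:sparse}\leavevmode
\begin{enumerate}
\item[(a)] If $p\kappa\to\infty$, every stable matching is almost interim stable with high probability.
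\item[(b)] If $p\kappa=O(1)$ and $d\le N/2$, there are score distributions with this value of $p$ for which, with high probability, the firm-optimal matching is not almost interim stable. When $M\ne N$, no stable matching is.
\item[(c)] Suppose that $M\ge(1+\Omega(1))N$ and $d\le N/2$. Let $w(y)$ be the largest $v$ with $\Prob\{B>v\}\ge y$. The stable matchings are almost interim stable with high probability if and only if
\[
d\,\Prob\{A+B>w(u/n)\}\to\infty\qquad\text{for every fixed }u>0 .
\]
\end{enumerate}
\end{theorem}

For comparable populations, part (a) contains Theorem~1 of~\cite{AASY} and the three separate sufficient conditions in their Remark~1. Part (b) shows that it cannot be weakened in terms of $p$. Part (c) replaces their sufficient condition for failure (their Theorem~2) by a characterization. In particular, for fixed distributions with $r>0$, long-side signaling gives almost interim stability for every $d\to\infty$.

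\subsection{Markets with dense signals}

For $s\in(0,1]$, define
\[
d^*(s)=\frac{\log n}{-\log\bigl(1-s\,h(L)\bigr)} .
\]
If $M=\delta N$ with $\delta<1$, then $h(L)=\delta/L$. If $M/N\to1$, then $d^*(s)\sim L\log n/s$.

\begin{theorem}[Sharp threshold for short-side signaling]\label{thm:short}
Let $M\le N$ and fix $\eps\in(0,1)$. The following hold with high probability.
\begin{enumerate}
\item[(a)] If $d\ge(1+\eps)d^*(p)$, then every stable matching is perfect interim stable when $M<N$, and the applicant-optimal matching is when $M=N$.
\item[(b)] For every $p$ there are score distributions such that no stable matching is perfect interim stable if $d\le\min\{(1-\eps)d^*(p),N/2\}$.
\item[(c)] For any fixed distributions for which $q$ exists, the threshold is $d^*(q)$. That is, the conclusion of (a) holds if $d\ge(1+\eps)d^*(q)$, and no stable matching is perfect interim stable if $d\le(1-\eps)d^*(q)$.
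\end{enumerate}
\end{theorem}

Theorem~4 of~\cite{AASY} requires $d\ge(8+o(1))L\log n/(\delta p)$, which is asymptotically at least eight times $d^*(p)$. Their lower bound (Remark~4) is $(1-\eps)L\log n$ and assumes $\delta\to1$. For the applicant-optimal matching with $\delta\to1$, part (a) could also be derived from~\cite{PS} by shortening lists. That argument does not reach the other stable matchings, or the lower bounds in (b) and (c).

\begin{theorem}[Long-side signaling and balanced markets]\label{thm:long}
Fix $\eps\in(0,1)$. The following hold with high probability.
\begin{enumerate}
\item[(a)] Let $M>N$ and $d\le N/2$. If $\sup_y yQ_{\lambda_+}(y)\ge n^{-1+\eps}$, no stable matching is perfect interim stable.
\item[(b)] Let $M>N$, and fix distributions with $r>0$. If $d\ge(1+\eps)L\log n/r$, every stable matching is perfect interim stable. If $d\le(1-\eps)L\log n/r$, none is.
\item[(c)] Let $M=N$, and fix distributions with $r>0$ and $p<1$. If $d\ge(1+\eps)\log^2n/(pr)$, every stable matching is perfect interim stable. If $d\le(1-\eps)\log^2n/(pr)$, some stable matching is not.
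\end{enumerate}
\end{theorem}

Part (a) needs only one surplus applicant, whereas the high-probability failure in Theorem~5 of~\cite{AASY} needs $M-N\to\infty$.

\begin{example}[Gaussian scores]\label{ex:gauss}
Let $B$ be standard normal, and let $A$ be centered normal with variance $\sigma^2$. Take $M\ge(1+\Omega(1))N$ and $d=n^\theta$ with $0<\theta<1$. Then $\lambda_+\asymp d$, $P_{\lambda_+}(1)=\Omega(1)$, and
\[
Q_{\lambda_+}(n^{-\beta})=\exp\bigl(-n^{\theta-\beta/(1+\sigma^2)+o(1)}\bigr).
\]
Hence $\psi(\lambda_+)=n^{\min\{0,\,1-\theta(1+\sigma^2)\}+o(1)}$. Almost interim stability appears at $\theta=1/(1+\sigma^2)$, and perfect interim stability at $\theta=2/(1+\sigma^2)$ if this is below one. Between these values, $D(\Phi)=n^{2-\theta(1+\sigma^2)+o(1)}$.
\end{example}

\section{Proof sketch using the stable lattice}\label{sec:sketch}

Conditional on the utilities that agents obtain, pairs outside $H$ block independently, each with probability equal to the product of two exposures. The task is to find the distribution of these utilities in every stable matching, including the extreme tail.

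\paragraph{Comparison with a product measure.}
We bound the expected number of stable matchings having any given property by a polynomial in $n$ times the square root of a probability. In that probability, applicants' ranks are independent geometric variables and firms' cutoffs are independent exponential variables. This handles every event that involves many agents. It also shows that there are only polynomially many stable matchings.

\paragraph{The lattice is nearly a chain.}
The polynomial factor is too costly for an event that involves one agent. To avoid it, we show that one stable matching bounds all those at a given level. The hyperbola is strictly convex, so the meet of two matchings of similar level has almost the same level. In a lattice of polynomial size, every meet is a meet of $O(\log n)$ elements, so the errors stay small.

\paragraph{Removing one agent.}
We apply this to the market with one agent and its partner removed. The bounding matching is then independent of the removed agent's choices. This gives the exact exponent for the worst-off agent, and with it the exact constants in Theorems~\ref{thm:short} and~\ref{thm:long}.

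\section{Conclusion}

Under one-side signaling, the distance from interim stability is governed by one index, which depends on the score distributions only through the tails of two exposures. The index gives a necessary and sufficient condition for almost interim stability, and sharp thresholds for perfect interim stability.

Our results have three limits. Corollary~\ref{cor:criteria} does not decide perfect interim stability when $\psi=n^{-1+o(1)}$. The two sides must have comparable size. Finally, both-side signaling and tiered markets are not covered. Ranks on the two sides are then correlated or drawn from several types, and it would be interesting to know whether the lattice is still nearly a chain.

\appendix

\section{Preliminary facts}

\begin{fact}[\cite{Knuth,GI}]\label{f:lattice}
In a market with strict, possibly incomplete lists, all stable matchings match the same agents. Given two stable matchings, assigning each firm the better of its two partners gives a stable matching in which each applicant has the worse of its two partners. The same holds with the sides exchanged.
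\end{fact}

Iterating, any nonempty family of stable matchings has a \emph{firm-best} and an \emph{applicant-best} combination, and both are stable.

\begin{fact}[Maclaurin's inequality]\label{f:mac}
If nonnegative numbers have mean $\bar w$, the product of a uniform sample of $k$ of them, taken without replacement, has expectation at most $\bar w^k$.
\end{fact}

\begin{fact}[\cite{BLM,Hoeffding}]\label{f:conc}
If $W$ is a sum of independent indicators with mean $v$, then
\[
\Prob\{|W-v|>\sqrt{v\Delta}+\Delta\}\le2e^{-\Delta/2},\qquad \Prob\{W\le v/2\}\le e^{-v/8},
\]
and $\Prob\{W\ge s\}\le2^{-s}$ for $s\ge6v$. If $d\le N/2$, fixed sets $S$ of applicants and $S'$ of firms span more than $\frac34|S||S'|$ edges of $H$ with probability at most $e^{-|S||S'|/8}$.
\end{fact}

The function $h$ decreases, $\lambda h(\lambda)$ increases, and $h$ is bounded away from one on $[c,\infty)$. Hence, for $\lambda,\lambda'\ge c$ and small $\gamma$,
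\begin{equation}\label{eq:h}
\lambda'/\lambda=1+O(\gamma)\quad\Longrightarrow\quad \log(1-h(\lambda'))=(1+O(\gamma))\log(1-h(\lambda)).
\end{equation}

\section{Stability analysis in random list markets}\label{app:list}

A \emph{list market} has $M\asymp N$ agents on the two sides. Applicant $a$ has an independent, uniformly random ordered list of $d_a\ge1$ distinct firms. Each listed pair has an independent uniform \emph{priority} $Z_{a,j}\in[0,1]$, and firms prefer smaller priorities. The interview graph with its post-interview preferences is a list market with $d_a=d$ (see Appendix~\ref{app:exp}).

For a matching of size $m$, let $R_a$ be the rank of the partner of $a$, with $R_a=d_a+1$ if $a$ is unmatched. Let the \emph{cutoff} $Z_j$ be the priority of the partner of $j$, with $Z_j=1$ if $j$ is unmatched. Put
\[
T=\sum_a\min\{R_a,d_a\},\qquad \lambda=\frac TN,\qquad \tau=\frac1N\sum_jZ_j .
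\]
We write $u\simeq v$ if $|u-v|\le v/\log n+\log^4n$.

\subsection{Comparison with a product measure}

\begin{lemma}\label{lem:regular}
There is $c_0>0$ such that, for large $n$ and with probability at least $1-n^{-10}$, a list market is \emph{regular}. This means that it has at most $n^{14}$ stable matchings, and each of them satisfies:
\begin{enumerate}
\item[(R1)] $m\ge c_0n$ and $n^{-20}\le\tau\le1-c_0/2$;
\item[(R2)] $\lambda\tau=(1+O(n^{-1/3}))\,m/N$;
\item[(R3)] $\tau(R_a-1)\le2\Delta$ for all $a$, and $\lambda Z_j\le2\Delta$ for all $j$;
\item[(R4)] $\#\{j:Z_j\ge z\}\simeq Ne^{-\lambda z}$ for $0\le z\le1$. If all $d_a=d$, then also $\#\{a:R_a>i\}\simeq M(1-\tau)^i$ for $0\le i\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Count the firms that are the first choice of some applicant whose priority there is at most $1/2$. The mean is at least $N(1-e^{-M/(2N)})\ge2c_0n$ for a suitable $c_0$. By bounded differences, the count is at least $c_0n$ except with probability $e^{-cn}$. Each such firm has $Z_j\le1/2$ in every stable matching. Also, all priorities exceed $n^{-20}$ except with probability $n^{-18}$. This proves (R1), and we now count only matchings that satisfy it.

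\emph{The weight of one matching.}
Fix $m$, and fix $t\le1-c_0/2$ in the geometric grid with ratio $1+1/n$ starting at $n^{-20}$. Put $\ell=m/(Nt)$. Consider a matching $\phi$ of size $m$, together with ranks and cutoffs such that $t\le\tau<(1+1/n)t$.

If $a$ is matched to $j$, then $j$ occupies position $R_a$ with probability $1/N$. The $R_a-1$ firms above $j$ are a uniform sample of the other firms, and each such firm $j'$ must have $Z_{a,j'}>Z_{j'}$. By Fact~\ref{f:mac}, this has probability at most
\[
\Bigl(1-t+\frac{Z_j}{N-1}\Bigr)^{R_a-1}\le(1-t)^{R_a-1}e^{\theta(R_a-1)Z_j/N},\qquad \theta=4/c_0 .
\]
An unmatched applicant is rejected by its whole list with probability at most $(1-t)^{d_a}$. Different applicants are independent. So, as a density in the matched cutoffs, the probability that $\phi$ is stable with these ranks and cutoffs is at most
\begin{equation}\label{eq:weight}
N^{-m}(1-t)^{\sum_a(R_a-1)}\,\Gamma,\qquad
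\Gamma=\exp\Bigl(\frac\theta N\sum_{a\text{ matched}}(R_a-1)Z_{\phi(a)}\Bigr).
\end{equation}

\emph{The product measure.}
Under $\Prob_{t,\ell}$, let $R_a=\min\{G_a,d_a+1\}$ and $Z_j=\min\{E_j/\ell,1\}$. Here the $G_a\ge1$ are geometric with success probability $t$, the $E_j$ are unit exponentials, and all are independent. Call $a$ matched if $R_a\le d_a$, and $j$ matched if $Z_j<1$. On the event $\mathcal B$ that each side has $m$ matched agents, pair them by a uniform bijection. A configuration then has density
\[
\frac1{m!}\;t^m(1-t)^{\sum_a(R_a-1)}\;\ell^me^{-\ell\sum_jZ_j}.
\]
In our range $\ell\sum_jZ_j\le m+1$. Since $Nt\ell=m$, the weight \eqref{eq:weight} is at most this density times $m!\,e^{m+1}m^{-m}\Gamma\le e^2\sqrt m\,\Gamma$.

Condition on $\mathcal B$, the matched sets and the bijection. The variables $w_a=(R_a-1)Z_{\phi(a)}/N$ are then independent and lie in $[0,1]$. Their means are at most $1/(Nt\ell)=1/m$. Using $e^{2\theta w}\le1+e^{2\theta}w$ on $[0,1]$, we get $\E_{t,\ell}[\Gamma^2\mid\mathcal B]\le\exp(e^{2\theta})$.

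There are $O(n^2\log n)$ pairs $(m,t)$. Let $\mathcal E_{m,t}$ be any events defined by ranks and cutoffs. By Cauchy--Schwarz,
\begin{equation}\label{eq:transfer}
\E\,\#\{\text{stable matchings satisfying (R1) and }\mathcal E_{m,t}\}\le n^3\max_{m,t}\Prob_{t,\ell}(\mathcal E_{m,t}\cap\mathcal B)^{1/2}.
\end{equation}
Taking the sure event and applying Markov's inequality bounds the number of stable matchings.

\emph{Typical configurations.}
Under $\Prob_{t,\ell}$, the following hold together except with probability $e^{-\Delta/3}$.
\begin{itemize}
\item The number of matched applicants is within $n^{2/3}$ of $tT$. The difference is the sum of the independent variables $\mathbf 1\{R_a\le d_a\}-t\min\{R_a,d_a\}$. They have mean zero by Wald's identity and uniformly exponential tails, so Bernstein's inequality applies.
\item $t(R_a-1)\le\Delta$ and $\ell Z_j\le\Delta$ for all agents, by a union bound.
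\item Every count in (R4) is within $\sqrt{v\Delta}+2\Delta$ of its mean $v$, which is $Ne^{-\ell z}$ or $M(1-t)^i$. This is Fact~\ref{f:conc}. By monotonicity, it suffices to check $z=1$ and those $z$ for which $v$ is an integer.
\end{itemize}
By \eqref{eq:transfer}, all stable matchings have these properties except with probability $O(n^{-18})$. The first gives (R2) and $\lambda=(1+O(n^{-1/3}))\ell$. The second then gives (R3). Replacing $(t,\ell)$ by $(\tau,\lambda)$ either changes a mean $v$ by a factor $1+O(\Delta n^{-1/3})$ or leaves it below one. This gives (R4).
\end{proof}

In a regular market, (R1), (R2), and (R4) at $z=1$ imply
\begin{equation}\label{eq:basic}
c_0\le\lambda\le M,\qquad \lambda\tau\asymp1,\qquad \tau\sim h(\lambda).
\end{equation}

\subsection{The lattice is nearly a chain}

\begin{lemma}\label{lem:chain}
Let $\mathcal F$ be a nonempty family of stable matchings in a regular list market. Uniformly in $\mathcal F$, its firm-best combination has $\tau\ge(1-o(1))\min_{\mathcal F}\tau$, and its applicant-best combination has $\lambda\ge(1-o(1))\min_{\mathcal F}\lambda$.
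\end{lemma}

\begin{proof}
Take two stable matchings with values $\tau_1\le\tau_2$. Let $\tau_\wedge$ and $\tau_\vee$ be the values of their firm-best and applicant-best combinations. By Fact~\ref{f:lattice}, all four matchings have the same size $m$, and
\[
\tau_\wedge+\tau_\vee=\tau_1+\tau_2,\qquad \lambda_\wedge+\lambda_\vee=\lambda_1+\lambda_2 .
\]
Substituting (R2) into the second identity and using the first gives $\tau_\wedge\tau_\vee\ge(1-Cn^{-1/3})\tau_1\tau_2$. Write $\tau_\wedge=(1-s)\tau_1$ with $s\ge0$. Then $\tau_\vee=\tau_2+s\tau_1\le(1+s)\tau_2$. Hence $1-s^2\ge1-Cn^{-1/3}$, and $s=O(n^{-1/6})$.

Now choose a minimal subfamily $\Phi_1,\dots,\Phi_w$ with the same firm-best combination as $\mathcal F$. Its nonempty subsets have distinct firm-best combinations. Indeed, if two subsets gave the same combination, a member of one but not the other would be redundant. So $2^w-1\le n^{14}$, and $w=O(\log n)$. Combining the $\Phi_i$ one at a time loses a factor $1-O(n^{-1/6}\log n)$ in total. The proof for $\lambda$ is symmetric.
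\end{proof}

\subsection{The worst-off agents}

From now on all lists have length $d$, and Assumption~\ref{as:size} holds.

\begin{lemma}\label{lem:extreme}
Fix $\eps>0$. With high probability, every stable matching satisfies
\[
(1-\tau)^{R_a-1}\ge n^{-1-\eps}\quad\text{for all }a,\qquad e^{-\lambda Z_j}\ge n^{-1-\eps}\quad\text{for all }j .
\]
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$ and work on the event that the market is regular. The possible values of $\tau$, and those of $\lambda$, are covered by $O(\log n)$ windows of ratio $1+\gamma$. Below, primes refer to a smaller list market $\calM'$. Conditional on its list lengths, $\calM'$ is regular except with probability $O(n^{-10})$.

\emph{Applicants.}
Fix $a$, a rank $i\le d$, and a window $[t,(1+\gamma)t]$. Let $j$ be the $i$th firm on the list of $a$, and let $\calM'$ be the market without $a$ and $j$. Its lists have length $d$ or $d-1$.

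Suppose that a stable $\Phi$ has $R_a=i$ and $\tau$ in the window. By (R3) and \eqref{eq:basic},
\begin{equation}\label{eq:own}
Z_{a,j}\le C\Delta t .
\end{equation}
The restriction of $\Phi$ is therefore stable in $\calM'$ with $\tau'\ge(1-\gamma)t$. Let $\Psi$ be the firm-best combination of all stable matchings of $\calM'$ with $\tau'\ge(1-\gamma)t$. It is determined by $\calM'$. If $\calM'$ is regular, Lemma~\ref{lem:chain} gives $\tau'(\Psi)\ge t':=(1-2\gamma)t$.

Each of the $i-1$ firms $j'$ above $j$ must have $Z_{a,j'}>Z_{j'}(\Phi)\ge Z_{j'}(\Psi)$. Given $j$ and $\calM'$, these firms are a uniform sample, and all priorities of $a$ are fresh. By Fact~\ref{f:mac} and \eqref{eq:own}, such a $\Phi$ exists with probability at most
\[
C\Delta t\,(1-t')^{i-1}+O(n^{-10}).
\]
For $i=d+1$, remove only $a$. The same argument gives the bound $(1-t')^d+O(n^{-10})$.

Sum over all $i$ with $(1-t')^{i-1}\le n^{-1-\gamma}$. The geometric series cancels the factor $t$, so the sum is $O(\Delta n^{-1-\gamma})$. Now take a union bound over applicants and windows. Since $\tau$ is bounded away from one, we conclude that $(1-\tau)^{R_a-1}\ge n^{-1-O(\gamma)}$ in all stable matchings.

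\emph{Firms.}
Fix a window $[\ell,(1+\gamma)\ell]$ for $\lambda$, and put $z=(1+4\gamma)\log n/\ell$. It suffices to exclude $Z_j\ge z$, so assume $z\le1$. Fix a firm $j$ and its proposed partner $a^*$, where we also allow $a^*=\emptyset$.

For $a\ne a^*$, generate the list from a uniform ordering $\sigma_a$ of the firms other than $j$. Insert $j$ at a uniform position $\pi_a\in\{1,\dots,N\}$ and keep the first $d$ entries. Call $a$ \emph{special} if $\pi_a\le d$ and $Z_{a,j}<z$. If $a$ is not special, put $d_a=d-\mathbf 1\{\pi_a\le d\}$. If $a$ is special, draw $d_a$ afresh from the conditional law that it has in the nonspecial case.

Let $\calM'$ be the market without $j$ and $a^*$ in which $a$ lists the first $d_a$ entries of $\sigma_a$. By construction, $\calM'$ is independent of the set of special applicants, of their positions $\pi_a$, and of the list and priorities of $a^*$.

Suppose that a stable $\Phi$ has $\lambda$ in the window, assigns $a^*$ to $j$, and has $Z_j\ge z$. Every special applicant is then matched above position $\pi_a$. Appending a firm to the list of a matched applicant creates no blocking pair, so $\Phi$ restricts to a stable matching of $\calM'$. Since $\ell\ge\log n$, the restriction has
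\[
T'\ge T-d-M\ge(1-\gamma)N\ell .
\]
Let $\Psi$ be the applicant-best combination of all stable matchings of $\calM'$ with $T'\ge(1-\gamma)N\ell$. If $\calM'$ is regular, Lemma~\ref{lem:chain} gives $T'(\Psi)\ge(1-2\gamma)N\ell$.

Every special $a$ must have $\pi_a>R'_a(\Psi)$. Given $\calM'$, the applicants violate this independently, each with probability at least $z\min\{R'_a(\Psi),d_a\}/N$. So the probability of no violation is at most
\[
e^{-zT'(\Psi)/N}\le e^{-(1-2\gamma)(1+4\gamma)\log n}\le n^{-1-\gamma}.
\]
If $a^*\ne\emptyset$, then (R3) and \eqref{eq:basic} also require that $a^*$ list $j$ among its first $C\Delta\ell$ entries, with priority at most $2\Delta/\ell$. This independent event has probability at most $C\Delta^2/N$. Summing over $a^*$ gives $O(\Delta^2n^{-1-\gamma})$. A union bound over firms and windows shows that $\lambda Z_j\le(1+O(\gamma))\log n$ in all stable matchings. Choose $\gamma$ small in terms of $\eps$.
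\end{proof}

\begin{proposition}\label{prop:profile}
Fix $\eps\in(0,1)$. With high probability, every stable matching satisfies the following for all $0\le i\le d$ and $0\le z\le1$, where $h=h(\lambda)$:
\begin{align*}
\tfrac12M(1-h)^{(1+\eps)i}-\log^4n&\le\#\{a:R_a>i\}\le2M(1-h)^{(1-\eps)i},\\
\tfrac12Ne^{-(1+\eps)\lambda z}-\log^4n&\le\#\{j:Z_j\ge z\}\le2Ne^{-(1-\eps)\lambda z}.
\end{align*}
\end{proposition}

\begin{proof}
By (R1) and \eqref{eq:basic}, $\log(1-\tau)\sim\log(1-h)$. The lower bounds follow from (R4). If $(1-h)^i<n^{-1-\eps/2}$, the first count is zero by Lemma~\ref{lem:extreme}, applied with $\eps/4$. Otherwise $M(1-h)^{(1-\eps)i}\ge cn^{\eps/2}$, which absorbs the additive error in (R4). The second upper bound is proved in the same way.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:level}}

Work on the events of Lemmas~\ref{lem:regular} and~\ref{lem:extreme}, with $\eps\to0$ slowly. It suffices to treat an arbitrary sequence of stable matchings, passing to subsequences when needed. Let $u_A=M-m$ and $u_J=N-m$, and put
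\[
\rho=-\log(1-\tau),\qquad x_A=\log\frac M{\max\{u_A,1\}},\qquad x_J=\log\frac N{\max\{u_J,1\}} .
\]
We have $\lambda\ge c_0$ and $\rho d\ge\tau T/M\ge c$. Thus (R4) gives
\begin{equation}\label{eq:x}
x_J\sim\min\{\lambda,\log n\},\qquad x_A\sim\min\{\rho d,\log n\}.
\end{equation}
By Lemma~\ref{lem:extreme}, $u_J\ge1$ forces $\lambda\le(1+o(1))\log n$, so that $x_J\sim\lambda$. Likewise, $u_A\ge1$ forces $x_A\sim\rho d$.

If $\lambda$ is bounded, then $\rho d\to\infty$. So $u_A=o(n)$ and $N-M=u_J-u_A\sim Ne^{-\lambda}$. Hence $M<N$ and $\lambda\sim L=\lambda_-$. Otherwise $\lambda\to\infty$, $\rho\sim\tau\sim1/\lambda$ and $u_J=o(n)$. There are then three cases.
\begin{itemize}
\item If $M<N$, then $u_J=(N-M)+u_A\ge1$, so $x_J=\min\{L,x_A\}+O(1)$. Since $L\le\log n$, we get $\lambda\sim\min\{L,d/\lambda\}$. Hence $\lambda\sim\lambda_-$.
\item If $M>N$, then $u_A=(M-N)+u_J\ge1$, so $x_A=\min\{L,x_J\}+O(1)$. When $L$ is bounded, the error is $o(1)$. In either case $d/\lambda\sim\min\{L,\lambda\}$. Hence $\lambda\sim\lambda_+$.
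\item If $M=N$, then $\min\{\lambda,\log n\}\sim\min\{d/\lambda,\log n\}$ by \eqref{eq:x}. This gives the stated range.
\end{itemize}

It remains to locate particular matchings when $M=N$. If $d\le\log^2N$, then $\lambda_-=\lambda_+$ and we are done. So let $d>\log^2N$, in which case $\lambda_-=\log N$. Fix a small $\gamma>0$.

\emph{The applicant-optimal matching.}
We show that $\lambda\le(1+o(1))\log n$. This is known if some firm is unmatched. Otherwise, run applicant-proposing deferred acceptance one proposal at a time. It stops when the last firm receives its first proposal. The priority of that proposal has never been examined, so it is uniform given the run, and the run determines $\lambda$. With conditional probability $\gamma$, it exceeds $1-\gamma$. If also $\lambda>(1+3\gamma)\log n$, this contradicts Lemma~\ref{lem:extreme}. So that event for $\lambda$ has probability $o(1)/\gamma=o(1)$.

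\emph{The firm-optimal matching.}
We show that $\rho d\le(1+o(1))\log n$, which gives $\lambda\ge(1-o(1))\lambda_+$. This is known if some applicant is unmatched. Otherwise, condition on the unordered graph, the priorities and the firm-proposing run. These determine $\tau$. The last applicant to receive a proposal has made no comparison, so its rank is uniform on $\{1,\dots,d\}$. With conditional probability at least $\gamma$, the rank is at least $(1-\gamma)d$. Lemma~\ref{lem:extreme} concludes as before.

\emph{Intermediate levels.}
If $\lambda_0\sim\log N$, use the applicant-optimal matching. Otherwise we may assume $\lambda_0\ge(1+\gamma)\log N$. Cut all lists to length $d'=\lfloor\lambda_0\log N\rfloor\le d$. The firm-optimal matching of the cut market has level $\sim d'/\log N\sim\lambda_0$. By Lemma~\ref{lem:extreme}, it leaves no firm unmatched, and so no applicant either. It is therefore stable in the original market, with the same ranks. \qed

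\section{Analysis for one-side signaling}

\subsection{From ranks to exposures}\label{app:exp}

For an applicant $a$, let $b_a$ be its $d$th highest pre-interview score. Let $u_a(1)>\dots>u_a(d)$ be its post-interview utilities, and put $u_a(d+1)=-\infty$. Call these numbers the \emph{profile} of $a$. Relabeling the firms permutes the list of $a$ and leaves its profile unchanged. So the list is uniform and independent of the profile.

Let the priority $Z_{a,j}$ be the upper tail probability of $A+B$ at the point $A_{j,a}+B_{j,a}$. It is uniform, because $A+B$ has a continuous distribution. This defines a list market $\calM$ that is independent of the profiles. A firm with cutoff $z$ almost surely has utility $v(z)=\inf\{v:\Prob\{A+B>v\}\le z\}$, where $v(1)=-\infty$. Define the nondecreasing functions
\[
\xi_a(i)=\Prob\{B>u_a(i)\mid B<b_a\},\qquad g(z)=\Prob\{B>v(z)\},
\]
where the profile is held fixed.

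Condition on $\calM$ and all profiles. On pairs outside $H$, all pre-interview scores are then independent. The score $B_{a,j}$ has the law of $B$ given $B<b_a$, and $B_{j,a}$ has the law of $B$. Consequently,
\begin{equation}\label{eq:block}
\text{the pairs $(a,j)\notin H$ block a given stable $\Phi$ independently, with probabilities $\xi_a(R_a)\,g(Z_j)$.}
\end{equation}
The exposures in Definition~\ref{def:psi} are distributed as $X=\xi_a(\min\{G,d+1\})$ and $Y=g(\min\{E/\lambda,1\})$. Here $G$ is an independent geometric variable with success probability $h(\lambda)$, and $E$ is a unit exponential.

\begin{lemma}\label{lem:tails}
On the event of Proposition~\ref{prop:profile}, every stable matching satisfies the following for all $x,y\in(0,1]$:
\begin{align*}
\tfrac12MP_\lambda(x)^{1+\eps}-\log^4n&\le\sum_a\Prob\{\xi_a(R_a)\ge x\mid\calM\}\le2MP_\lambda(x)^{1-\eps},\\
\tfrac12NQ_\lambda(y)^{1+\eps}-\log^4n&\le\#\{j:g(Z_j)\ge y\}\le2NQ_\lambda(y)^{1-\eps}.
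\end{align*}
Moreover, if $\lambda,\lambda'\ge c$ and $\lambda'/\lambda=1+O(\gamma)$, then $P_{\lambda'}=P_\lambda^{1+O(\gamma)}$ and $Q_{\lambda'}=Q_\lambda^{1+O(\gamma)}$ pointwise, and $\psi(\lambda')=\psi(\lambda)^{1+O(\gamma)}$.
\end{lemma}

\begin{proof}
The function $f(i)=\Prob\{\xi_a(i)\ge x\}$ is nondecreasing and does not depend on $a$. Write $f=\int_0^1\mathbf 1\{f>s\}\,ds$. Each set $\{f>s\}$ is empty or has the form $\{i>i_0\}$. Apply Proposition~\ref{prop:profile} to each set and integrate. Jensen's inequality, for the concave power $1-\eps$ and the convex power $1+\eps$, gives the first line. The set $\{z:g(z)\ge y\}$ is an interval ending at $1$, so the second line is immediate.

The same integral representation and \eqref{eq:h} give $P_{\lambda'}\ge P_\lambda^{1+C\gamma}$. Clearly also $Q_{\lambda'}\ge Q_\lambda^{1+C\gamma}$. Suppose the minimum in the definition of $\psi(\lambda)$ equals $w$ at $(x,y)$. Then $P_\lambda(x),Q_\lambda(y)\ge w$, so the minimum for $\lambda'$ is at least $w^{1+2C\gamma}$. Exchange $\lambda$ and $\lambda'$ for the reverse bounds.
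\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:criteria}}

Put $\eta=\eps/4$. Condition on a regular list market that satisfies Lemma~\ref{lem:tails} with $\eta/2$ in place of $\eps$.

\paragraph{Upper bound.}
Divide the levels into $O(\log n)$ windows of ratio $1+\gamma$, where $\gamma$ is small in terms of $\eta$. Fix a window that contains a stable matching. Among the levels attained in it, let $\lambda$ minimize $\psi$, and write $\psi,P,Q$ for the values at $\lambda$. We may assume $\psi<1/2$.

Let $\bar R$ be the ranks in the firm-best combination of the stable matchings in the window. Let $\bar Z$ be the cutoffs in their applicant-best combination. By Lemma~\ref{lem:chain} and (R2), both combinations have level $(1+O(\gamma))\lambda$. Put $X_a=\xi_a(\bar R_a)$ and $Y_j=g(\bar Z_j)$. Lemma~\ref{lem:tails} gives
\begin{equation}\label{eq:env}
\sum_a\Prob\{X_a\ge x\}\le2MP(x)^{1-\eta},\qquad \#\{j:Y_j\ge y\}\le2NQ(y)^{1-\eta}.
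\end{equation}
Call $(a,j)\notin H$ \emph{dangerous} if $B_{a,j}>u_a(\bar R_a)$ and $B_{j,a}>v(\bar Z_j)$. Every interim blocking pair of every stable matching in the window is dangerous.

Put $t=2\psi$, $x_0=\sup\{x:P(x)\ge t\}$ and $y_0=\sup\{y:Q(y)\ge t\}$, where empty suprema are zero. Define
\[
\alpha=\sup_{x<x_0}xP(x),\qquad \beta=\sup_{y<y_0}yQ(y).
\]
For $x<x_0$ and $y<y_0$, the first two terms in the definition of $\psi$ exceed $\psi$, so the third is at most $\psi$. Hence $n\alpha\beta\le\psi$. Also $x_0\le\alpha/t$, and therefore
\begin{equation}\label{eq:int}
\int_0^{x_0}P(x)^{1-\eta}\,dx\le\int_0^{\alpha/t}(\alpha/x)^{1-\eta}\,dx=\frac{\alpha t^{-\eta}}\eta .
\end{equation}
The same bound holds for $Q$, with $y_0$ and $\beta$.

Remove all firms with $Y_j>y_0$. By \eqref{eq:env} there are at most $2Nt^{1-\eta}$ of them. Then remove every applicant that has $X_a>x_0$ or forms a dangerous pair with a remaining firm. No dangerous pair survives.

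The number $W$ of removed applicants is a sum of independent indicators, because the scores involving different applicants are independent. By \eqref{eq:env} and \eqref{eq:int},
\begin{align*}
\E W&\le2Mt^{1-\eta}+\sum_a\E\bigl[X_a\mathbf 1\{X_a\le x_0\}\bigr]\sum_jY_j\mathbf 1\{Y_j\le y_0\}\\
&\le2Mt^{1-\eta}+\frac{4MN\alpha\beta\,t^{-2\eta}}{\eta^2}\le C_1n\psi^{1-\eps/2}
\end{align*}
for a constant $C_1\ge1$. Put $s=6C_1n\psi^{1-\eps}$. If $\psi\ge n^{-1/2}$, Fact~\ref{f:conc} gives $\Prob\{W\ge s\}\le2^{-\sqrt n}$. Otherwise Markov's inequality gives $\Prob\{W\ge s\}\le n^{-\eps/4}$. A union bound over windows proves the upper bound.

\paragraph{Lower bound.}
Let $d\le N/2$. By Fact~\ref{f:conc} and a union bound over at most $n^{|S|+|S'|}$ choices for each pair of sizes, we may also assume that
\begin{equation}\label{eq:nonedges}
\text{all sets $S,S'$ on opposite sides with $|S|,|S'|\ge\Delta$ span at least $|S||S'|/4$ nonedges of $H$.}
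\end{equation}
Fix a stable $\Phi$, and write $\psi,P,Q$ for the values at its level. Put $s=\lfloor cn\psi^{1+\eps}\rfloor$, where $c\le1$ is chosen below, and $w=n\psi^{1+\eps/2}$. We may assume $s\ge1$, which gives $w\ge n^{\eps/(2+2\eps)}$.

Choose $x,y$ at which the minimum in the definition of $\psi$ is at least $\psi/2$. Let
\[
S=\{a:\xi_a(R_a)\ge x\},\qquad S'=\{j:g(Z_j)\ge y\}.
\]
By Lemma~\ref{lem:tails}, $|S'|\ge\frac14NQ(y)^{1+\eta}$. The profiles are independent, so Fact~\ref{f:conc} gives $|S|\ge\frac18MP(x)^{1+\eta}$ except with probability $e^{-\Omega(w)}$. For a constant $c_1>0$ not depending on $c$, it follows that
\[
\min\{|S|,\ |S'|,\ xy|S||S'|\}\ge c_1w .
\]

Take $c\le c_1/2$. Removing any fixed set of $s$ agents leaves at least half of $S$ and half of $S'$. By \eqref{eq:nonedges}, at least $|S||S'|/16$ nonedges remain between them. By \eqref{eq:block}, the probability that none of these blocks is at most $e^{-c_1w/16}$. The number of sets that could be removed satisfies
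\[
\log\binom ns\le s\log\frac{en}s\le w\cdot c\,\psi^{\eps/2}\log\frac e{c\,\psi^{1+\eps}}\le\frac{c_1w}{32},
\]
if $c$ is small enough, uniformly in $\psi\in(0,1]$. Hence $D(\Phi)>s$ except with probability $e^{-\Omega(w)}$. A union bound over the at most $n^{14}$ stable matchings completes the proof of Theorem~\ref{thm:main}.

Finally, Lemma~\ref{lem:tails} gives $\psi(\lambda(\Phi))=\psi(\lambda_0)^{1+o(1)}$ whenever $\lambda(\Phi)\sim\lambda_0$. Corollary~\ref{cor:criteria} follows by applying Theorem~\ref{thm:main} with a sufficiently small $\eps$. \qed

\subsection{Estimates for the index}

Write $\bar F(v)=\Prob\{B>v\}$, and abbreviate $h(\lambda)$ to $h$. The distributions in part (ii) below are the ones used in~\cite{AASY} to study the firm-optimal matching, with a general value of $p$.

\begin{lemma}\label{lem:psi}
Let $c\le\lambda\le Cn$.
\begin{enumerate}
\item[(i)] For all distributions, $\psi(\lambda)\le\min\{(1-ph)^d,\,e^{-r\lambda}\}$.
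\item[(ii)] Let $B$ be uniform on $[0,1]$, and let $A=0$ with probability $p$ and $A=-1$ otherwise. Then $\psi(\lambda)\ge c(1-ph)^d$.
\item[(iii)] Let the distributions be fixed, with $q$ defined, and let $\lambda=O(\log n)$. If $(1-qh)^d$ and $e^{-r\lambda}$ are both at least $n^{-1+\eps}$, then $\psi(\lambda)\ge n^{-1+\eps/2}$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An available firm with a nonnegative shock gives $U\ge b$, and so $X=0$. A draw of $A+B$ above $b^*$ gives $Y=0$.

(ii) Here $P_\lambda(1)=(1-ph)^d$ and $Q_\lambda(y)=e^{-\lambda py}$. Take $x=1$ and $y=\min\{1,1/\lambda\}$.

(iii) Since $q\ge p>0$, the hypotheses give $dh=O(\log n)$, and hence $d=O(\log^2n)$. Changing $q$ or $r$ by a sufficiently small constant therefore changes $(1-qh)^d$ and $e^{-r\lambda}$ by factors of at most $n^{\eps/8}$. With probability $1-o(1)$, the benchmark applicant has $d/(2N)\le\bar F(b)\le2d/N$.

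Suppose first that $b^*<\infty$, so that $q=p$. Fix a small $\gamma>0$ and put $x=y=\bar F(b^*-\gamma)/2$, a positive constant. If $b$ is in the range above and no available firm has a shock above $-\gamma$, then $U\le b^*-\gamma$ and $X\ge x$. Thus
\begin{equation}\label{eq:bounded}
P_\lambda(x)\ge(1-o(1))\bigl(1-h\,\Prob\{A>-\gamma\}\bigr)^d,\qquad
Q_\lambda(y)\ge e^{-\lambda\Prob\{A+B>b^*-\gamma\}} .
\end{equation}
The two probabilities on the right tend to $p$ and $r$ as $\gamma\to0$. For small $\gamma$, both $P_\lambda(x)$ and $Q_\lambda(y)$ exceed $n^{-1+3\eps/4}$. All three terms in the definition of $\psi$ then exceed $n^{-1+\eps/2}$.

Now let $b^*=\infty$. Given $b$ in the range above, choose $b'$ with $\bar F(b')=\bar F(b)+1/N$. Then $U\le b'$ implies $X\ge1/N$. The firm with score $b$ is unavailable with probability $1-h\ge c$. The other $d-1$ signaled scores are independent, with the law of $B$ given $B>b$. Each gives a utility above $b'$ with probability at most
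\[
\Prob\{A+B>b'\mid B>b'\}\,\frac{\bar F(b')}{\bar F(b)}\le q+o(1).
\]
So $P_\lambda(1/N)\ge n^{-1+\eps-o(1)}$. Choose a constant $v$ so large that $\lambda\Prob\{A+B>v\}\le(\eps/4)\log n$. Then $y=\bar F(v)$ is a positive constant and $Q_\lambda(y)\ge n^{-\eps/4}$. The pair $(1/N,y)$ gives $\psi(\lambda)\ge n^{-1+3\eps/4-o(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

Let $\lambda_0$ be $\lambda_-$ if $M<N$, and $\lambda_+$ otherwise. Then $dh(\lambda_0)\asymp\kappa$. By Theorem~\ref{thm:level}, every stable matching has level at most $(1+o(1))\lambda_0$. Lemma~\ref{lem:psi}(i) gives $\psi(\lambda(\Phi))\le e^{-cp\kappa}$, and Theorem~\ref{thm:main} proves (a).

For the distributions in Lemma~\ref{lem:psi}(ii), $\psi(\lambda_0)\ge ce^{-Cp\kappa}$. The firm-optimal matching has level $\sim\lambda_0$, and so does every stable matching when $M\ne N$. Corollary~\ref{cor:criteria} proves (b).

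In (c), $\lambda_+\asymp d$, so $P_{\lambda_+}(1)\ge(1-h(\lambda_+))^d\ge c$. If $Q_{\lambda_+}(u/n)=\Omega(1)$ along a subsequence for some fixed $u$, then $\psi(\lambda_+)=\Omega(1)$ along it. Conversely, considering $y\ge u/n$ and $y<u/n$ separately gives
\[
\psi(\lambda_+)\le\max\{Q_{\lambda_+}(u/n),\,u\}\qquad\text{for every }u>0 .
\]
Thus $\psi(\lambda_+)\to0$ if and only if $Q_{\lambda_+}(u/n)\to0$ for every fixed $u$. Finally, $Q_\lambda(y)=\exp(-\lambda\Prob\{A+B>w(y)\})$. \qed

\subsection{Proof of Theorem~\ref{thm:short}}

\emph{Sufficiency.}
The matchings in (a) have level $\sim\lambda_-\le L$. Lemma~\ref{lem:psi}(i) gives
\[
\psi(\lambda_-)\le(1-ph(L))^d\le n^{-1-\eps},
\]
and Corollary~\ref{cor:criteria} proves (a).

In (c), $p$ is a positive constant, so (a) covers $d\ge\log^3n$. For smaller $d$, the benchmark applicant has $\bar F(b)\le n^{-1/2}$ except with probability $n^{-2}$. Given such a $b$, each of the $d-1$ firms scored above $b$ has post-interview utility above $b$ with probability $q+o(1)$, independently. Hence, if $d\ge(1+\eps)d^*(q)$,
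\[
\psi(\lambda_-)\le\Prob\{X>0\}\le\bigl(1-(q-o(1))h(L)\bigr)^{d-1}+n^{-2}\le n^{-1-\eps/2}.
\]

\emph{Necessity.}
Let $s\in(0,1]$ and $d\le(1-\eps)d^*(s)$. We claim that, with high probability, the level $\lambda$ of every stable matching satisfies
\begin{equation}\label{eq:below}
(1-sh(\lambda))^d\ge n^{-1+\eps/3},\qquad s\lambda\le(1-\eps/3)\log n .
\end{equation}
If $L$ is bounded, then $\lambda\sim L$ and both statements are immediate. If $L\to\infty$, then $\lambda\to\infty$ and $sd\le(1-\eps+o(1))L\log n$. Since $L\le\log n$,
\begin{equation}\label{eq:plus}
s\lambda_+=\max\{sd/L,\ s\sqrt d\}\le(1-\eps/2+o(1))\log n .
\end{equation}
By Theorem~\ref{thm:level}, both $\lambda$ and $d/\lambda$ are at most $(1+o(1))\lambda_+$. This proves \eqref{eq:below}.

For (b), take $s=p$ and apply Lemma~\ref{lem:psi}(ii). For (c), take $s=q$ and apply Lemma~\ref{lem:psi}(iii), recalling that $r\le q$. In both cases $\psi(\lambda(\Phi))\ge n^{-1+\eps/6}$ for every stable matching. Theorem~\ref{thm:main} then gives $D(\Phi)\ge1$. \qed

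\subsection{Proof of Theorem~\ref{thm:long}}

(a) Choose a deterministic $y$ with $yQ_{\lambda_+}(y)\ge n^{-1+\eps}/2$. By Theorem~\ref{thm:level} and Lemma~\ref{lem:tails}, with high probability the set $S'=\{j:g(Z_j)\ge y\}$ satisfies $y|S'|\ge n^{\eps/2}$ in every stable matching. Each stable matching leaves some applicant $a$ unmatched. It is then stable in the list market without $a$, with the same cutoffs.

Fix $a$ and condition on the list market without $a$. Except with probability $O(n^{-10})$, this market has at most $n^{14}$ stable matchings. Fix one with $y|S'|\ge n^{\eps/2}$. The list of $a$ is independent of $S'$. By Fact~\ref{f:conc}, it misses at least a quarter of $S'$ except with probability $e^{-|S'|/8}$. Each missed firm independently prefers $a$ to its partner with probability at least $y$. So the unmatched applicant $a$ is in no interim blocking pair with probability at most $2e^{-n^{\eps/2}/8}$. A union bound over $a$ and over these matchings proves (a).

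(b) Above the threshold, $r\lambda_+\ge rd/L\ge(1+\eps)\log n$. Apply Lemma~\ref{lem:psi}(i) and Corollary~\ref{cor:criteria}. Below the threshold, the computation \eqref{eq:plus} with $s=r$ gives $r\lambda_+\le(1-\eps/2+o(1))\log n$. The second bound in \eqref{eq:bounded} then gives a constant $y$ with $Q_{\lambda_+}(y)\ge n^{-1+\eps/3}$. Part (a) applies.

(c) Every stable matching has $\lambda\to\infty$, so $\lambda h(\lambda)\to1$. By Lemma~\ref{lem:psi}(i),
\[
-\log\psi(\lambda)\ge\max\{pdh(\lambda),\,r\lambda\}\ge(1-o(1))\sqrt{prd}.
\]
Above the threshold, this exceeds $(1+\eps/3)\log n$. Theorem~\ref{thm:main} then gives $D(\Phi)=0$ for every stable $\Phi$.

Below the threshold, put $\lambda_0=\min\{\sqrt{pd/r},\,\lambda_+\}$. Since $r\le p$, we have $\lambda_-\le\sqrt d\le\lambda_0\le\lambda_+$. Moreover,
\[
r\lambda_0\le\sqrt{prd}\le\sqrt{1-\eps}\,\log n,\qquad
\frac{pd}{\lambda_0}=\max\{\sqrt{prd},\,p\lambda_-\}\le\max\{\sqrt{1-\eps},\,p\}\log n .
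\]
Here $q=p<1$, so Lemma~\ref{lem:psi}(iii) gives $\psi(\lambda_0)\ge n^{-1+c}$. By Theorem~\ref{thm:level}, some stable matching has level $\sim\lambda_0$. By Corollary~\ref{cor:criteria}, it is not perfect interim stable. \qed

\end{document}
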